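# Antiferromagnetic order in the two-dimensional site-diluted dipolar Ising model: a proof in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Ising dipoles that occupy a random fraction $x$ of the sites of a square lattice, point along one lattice axis, and interact through the untruncated dipolar energy. We prove that there is a $T_1>0$ such that, for $\sqrt{1-x}\le T\le T_1$, (i) the spontaneous staggered magnetization is at least $1-T^{3/2}$, (ii) almost every infinite sample has at least two Gibbs states, and (iii) the uniform magnetization of a block decays as a power of its size, whatever the boundary condition. Thus an antiferromagnetic phase, so far inferred from simulations of small lattices, exists for every $x$ close enough to 1. At lower temperatures, including $T=0$, we prove order up to lengths $\exp[c/(T+1-x)]$.

## I. Introduction

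Planar arrays of strongly anisotropic magnetic nanoparticles behave as systems of Ising dipoles. The dipolar coupling changes sign with direction, so missing particles produce random frustration. It is then not obvious that the order of the perfect array survives any amount of dilution.

Alonso and Allés [1] simulated the simplest such model, parallel axis dipoles (PADs) on a site-diluted square lattice, for sizes $L\le32$. They found an antiferromagnetic (AF) phase for concentrations $x>x_c=0.79(5)$, and a paramagnet at all $T>0$ for $x<x_c$. Numerical phase diagrams have also been obtained for PADs in three dimensions [2] and for diluted planar rotators [3].

The rigorous results on dipolar order that we know of concern fully occupied lattices. They rest on reflection positivity [4–7], which quenched vacancies destroy. Contour methods cover weak perturbations of a nearest-neighbor ferromagnet that have a finite first moment [8]. They also cover power-law couplings that are ferromagnetic at long distance, including models with random fields [9] or competing short-range terms [10]. The dipolar coupling in the plane belongs to neither class, since it takes both signs at all distances and its first moment diverges logarithmically.

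This divergence matters. In the perfect AF state it cancels by oscillation, but vacancies and overturned spins spoil the cancellation. If these defects have density $\rho$, their interaction across a domain wall of length $w$ is a priori as large as $\rho^2w\ln w$. This exceeds the surface energy at lengths that are exponentially large in $\rho^{-2}$, far beyond any simulation. A term of this form and of unfavorable sign is known to destroy the magnetization of a two-dimensional ferromagnet, however weak it is [11].

Our purpose is to prove that the AF phase of Ref. [1] nevertheless exists in the infinite system. To our knowledge this is the first proof of long-range order for purely dipolar Ising spins with quenched dilution. We show that the dangerous term is small if the *uniform* magnetization is small on all shorter scales. We show in turn that rarity of domain walls forces the uniform magnetization to be small. The two statements close into an induction on the length scale.

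The paper is arranged as follows. Section II defines the model, the contours and the quantities to be estimated. Section III opens with the results. We prove a conditional contour estimate in Section III A, bound the uniform magnetization in Section III B, and carry out the induction in Section III C. Section IV gives a summary and says what remains open.

## II. Model, method, and estimated quantities

### A. Model

Each site $i=(i_1,i_2)\in\mathbb Z^2$ is independently occupied ($\eta_i=1$) with probability $x$, or vacant ($\eta_i=0$) with probability $p=1-x$. We put a variable $\sigma_i=\pm1$ on every site and write $S_i=\eta_i\sigma_i$. The variables on vacant sites do not enter the energy. In the units of Ref. [1] the coupling is

$$D(z)=\frac1{|z|^3}\Big(1-\frac{3z_2^2}{|z|^2}\Big),\qquad D(0)=0 .$$

For a square $\Lambda$ of side $L$ and a boundary condition $\xi\in[-1,1]^{\Lambda^c}$,

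$$H_\Lambda^\xi=\frac12\sum_{i,i'\in\Lambda}D(i-i')S_iS_{i'}+\sum_{i\in\Lambda,\ i'\notin\Lambda}D(i-i')S_i\xi_{i'} .$$

Let $\mu_\Lambda^\xi$ be the Gibbs measure at $\beta=1/T$. We allow $\xi$ to depend on the disorder in $\Lambda$. The symbols $\mathbb P$ and $\mathbb E$ refer to the joint thermal and quenched average. The AF pattern is $s_i=(-1)^{i_1}$, and we set $\tau_i=s_i\sigma_i$ and $\nu_\Lambda=\mu_\Lambda^{s}$.

Distances and diameters are taken in the maximum norm, while $|z|$ is Euclidean. The letters $c,C$ denote positive absolute constants that may change from line to line. Since

$$\sum_{i'\notin\Lambda}|D(i-i')|\le C/\mathrm{dist}(i,\Lambda^c),\tag{1}$$

a change of boundary condition changes the energy by at most $CL\ln L$.

### B. Method

Let $t=\max(T,\sqrt p)$, which we always assume to be smaller than a suitable absolute constant. Let $j_0$ be the least integer with $2^{j_0}\ge(\ln t)^2$. Put $R_j=16^j$ and $R=R_{j_0}$, so that $R\le16(\ln t)^8$.

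Fix a smooth radial function $\chi$, equal to 1 for $|z|\le1/2$ and to 0 for $|z|\ge1$. We split the coupling as

$$D=D_<+\sum_{j>j_0}D_j,\qquad D_<(z)=D(z)\chi(z/R),\qquad D_j(z)=D(z)\big[\chi(z/R_j)-\chi(z/R_{j-1})\big].$$

Then $D_j$ vanishes for $|z|\ge R_j$, and $|D_j|\le CR_j^{-3}$, $|\nabla D_j|\le CR_j^{-4}$.

To define contours, extend the configuration outside $\Lambda$ by $\eta=\tau=1$, whatever $\xi$ is. A *wall* is a nearest-neighbor bond with $\tau_i\ne\tau_{i'}$, and we locate it at the midpoint of the bond. A *defect* is a wall or a vacancy. Two defects are linked if their distance is at most $R$. A *contour* $\gamma$ is a connected component of defects. It has $w(\gamma)$ walls, $v(\gamma)$ vacancies, and size $|\gamma|=w+v$.

Each plaquette has an even number of walls, all in the same contour. The walls of $\gamma$ therefore form the bond boundary $\partial A$ of a unique finite set $A(\gamma)\subset\Lambda$. This set lies in the convex hull of $\gamma$, and

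$$\tau_i=\prod_\gamma(-1)^{\mathbf 1[i\in A(\gamma)]}.\tag{2}$$

With an absolute integer $M$, chosen in Lemma 3, we define

$$u(\gamma)=v+\max(w-Mv,0).$$

Then $u\ge1$ and $|\gamma|\le(M+1)u$.

At most $(CR^2)^N$ possible contours of size $N$ contain a given point $y$. If $i\in A(\gamma)$, then $\gamma$ lies within distance $R|\gamma|$ of $i$. Since $R$ is bounded by a power of $|\ln t|$, we obtain, for small $t$, for $a\in\{0.9,\,1.8\}$ and for $N\ge1$,

$$\sum_{\gamma:\ i\in A(\gamma)}(R|\gamma|)^3\,t^{au(\gamma)}\le\sum_{u\ge1}(R^Ct^a)^u\le t^{a-0.05},\tag{3}$$

$$\sum_{\gamma\ni y,\ |\gamma|\ge N}e^{|\gamma|}\,t^{1.8u(\gamma)}\le e^{-N}.\tag{4}$$

### C. Estimated quantities

The staggered magnetization per site is $m=L^{-2}\sum_{i\in\Lambda}s_iS_i$. The uniform magnetization of a square $b$ is $f_b=|b|^{-1}\sum_{i\in b}S_i$. Its size under the worst boundary condition is measured by

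$$\delta_j=\mathbb E\sup_\xi\mu_b^\xi(|f_b|),\qquad b\text{ of side }2^j .$$

The supremum depends only on the disorder in $b$.

We also use the quenched free energy per site $\varphi(h)$ of the infinite system, with a term $-hL^2m$ added to the energy. By Eq. (1) it does not depend on the boundary condition. The periodic minimum-image convention of Ref. [1] gives the same $\varphi$, because it too changes the energy by only $O(L\ln L)$.

## III. Results

The following two theorems summarize what we prove about the phase diagram.

**Theorem 1.** *There is a $T_1>0$ such that the following hold whenever $\sqrt{1-x}\le T\le T_1$.*

*(i) For every square $\Lambda$ and every $i\in\Lambda$, $\ \mathbb E\,\nu_\Lambda(s_iS_i)\ge1-T^{3/2}$. Moreover $\varphi(h)\le\varphi(0)-(1-T^{3/2})|h|$.*

*(ii) For almost every $\eta$, the infinite system has at least two Gibbs states.*

*(iii) $\delta_j\le C\,2^{-j/64}$ whenever $2^j\ge T^{-32}$.*

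In particular, for every $x\ge1-T_1^2$ there is an AF phase and the Néel temperature is at least $T_1$.

**Theorem 2.** *If $T\le T_1$, $1-x\le T_1^2$ and $\ln L\le c/(T+1-x)$, then $\mathbb E\,\nu_\Lambda(s_iS_i)\ge1-t^{3/2}$ for all $i\in\Lambda$. The bound persists in the limit $T\to0$.*

### A. The AF phase

We begin with the surface energy of the undiluted lattice. The positivity used in the first lemma is of the kind familiar from Refs. [4–7].

**Lemma 1.** *There is a $c_0>0$ such that, for $D'=D$ and for $D'=D_<$, every finite set $A$ satisfies*

$$-\sum_{i\in A,\ i'\notin A}D'(i-i')\,s_is_{i'}\ge c_0|\partial A| .$$

*Proof.* Let $F(q)$ be the Fourier transform of $s\mathbf 1_A$. By Plancherel's formula, the left side and $|\partial A|$ are integrals of $|F(q)|^2/(2\pi)^2$ with the weights $\hat D'(q)-\hat D'(\pi,0)$ and $2(2+\cos q_1-\cos q_2)$, respectively. It therefore suffices to prove

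$$\hat D'(q)-\hat D'(\pi,0)\ge c\,(2+\cos q_1-\cos q_2).\tag{5}$$

Consider first $D'=D$, and note that $D(a,y)=-\partial_y^2(a^2+y^2)^{-1/2}$. For $a\neq0$, its Fourier transform in $y$ is $2\kappa^2K_0(|a\kappa|)$, where $K_0$ is the modified Bessel function. Poisson summation along the columns gives

$$\hat D(q_1,q_2)-\hat D(\pi,q_2)=4\sum_{0\ne\kappa\in q_2+2\pi\mathbb Z}\kappa^2\sum_{a\ge1}K_0(a|\kappa|)\,[\cos aq_1-(-1)^a].$$

Write $K_0(a|\kappa|)=\int_0^\infty\lambda^a\,d\theta$ with $\lambda=e^{-|\kappa|\cosh\theta}$, and use

$$\sum_{a\ge1}\lambda^a[\cos aq_1-(-1)^a]=\frac{\lambda(1-\lambda)(1+\cos q_1)}{(1+\lambda)(1-2\lambda\cos q_1+\lambda^2)}\ge\frac{\lambda(1-\lambda)}8(1+\cos q_1).$$

Every $\kappa$ contributes a nonnegative amount, and one of them has $\pi\le|\kappa|\le2\pi$. Hence $\hat D(q_1,q_2)-\hat D(\pi,q_2)\ge c(1+\cos q_1)$.

For $y\ne0$, the Fourier transform of $D(a,y)$ in $a$ is $-2\kappa^2K_0''(|\kappa y|)$, and $K_0''>0$. Poisson summation along the rows gives

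$$J_y:=-\sum_a(-1)^aD(a,y)=2\sum_{\kappa\in\pi+2\pi\mathbb Z}\kappa^2K_0''(|\kappa y|)>0 .$$

Hence $\hat D(\pi,q_2)-\hat D(\pi,0)=\sum_{y\ne0}J_y(1-\cos q_2y)\ge2J_1(1-\cos q_2)$. Adding the two bounds proves (5) for $D$.

Now let $D_>=D-D_<$. Everywhere $|\hat D_>|\le C/R$. The second difference $G$ of $D_>$ in the first coordinate obeys $|G(z)|\le C|z|^{-5}$ and vanishes for $|z|<R/4$. Thus $\hat G$ and its first two derivatives are $O(1/R)$. The same holds for $\hat D_>=-\hat G/(2-2\cos q_1)$ within distance 1 of $(\pi,0)$, where the gradient of $\hat D_>$ vanishes by symmetry. Therefore

$$|\hat D_>(q)-\hat D_>(\pi,0)|\le (C/R)(2+\cos q_1-\cos q_2).$$

Since $R$ is large, (5) holds for $D_<$ too. ∎

This gives a first bound on the uniform magnetization. It is small, but it does not tend to zero at large scales.

**Lemma 2.** *For all $j\ge1$, $\ \delta_j\le C(T+p+j2^{-j})$.*

*Proof.* Let $b$ have side $n=2^j$, and let the configuration have $V$ vacancies and $W$ walls. Filling the vacancies and replacing $\xi$ by $s$ changes the energy by at most $C(V+n\ln n)$. Lemma 1, with $A=\{\tau=-1\}$, then gives

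$$H_b^\xi(\sigma)-H_b^\xi(s)\ge2c_0W-C(V+n\ln n).$$

The free energy is at most $H_b^\xi(s)$ and the entropy is at most $n^2\ln2$. So $\mu_b^\xi(H_b^\xi)\le H_b^\xi(s)+Tn^2\ln2$, and

$$\mu_b^\xi(W)\le C(Tn^2+V+n\ln n).$$

Tile $b$ with horizontal dominoes. A domino with no wall and no vacancy has zero moment, so $|f_b|\le2(W+V)/n^2$. Averaging over $\eta$ finishes the proof. ∎

With an absolute constant $\varepsilon_0>0$, chosen in the next proof, we introduce the condition

$$\sum_{j>j_0,\ 2^j<L}\delta_j\le\varepsilon_0.\tag{$C_L$}$$

**Lemma 3.** *Assume $(C_L)$ and let $\Lambda$ have side $L$. Let $\Gamma$ be a family of distinct possible contours. Suppose that $\xi=s$, or that all members of $\Gamma$ are farther than $2R$ from $\Lambda^c$. Then*

$$\mathbb P(\text{all }\gamma\in\Gamma\text{ are contours})\le\prod_{\gamma\in\Gamma}t^{1.8u(\gamma)} .$$

*Proof.* Let $V$ be the number of vacancies in $\Gamma$. The probability is at most $p^V\le t^{2V}$.

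Let $\Gamma'$ be the subfamily of contours with $w(\gamma)>Mv(\gamma)$. Let $w,v$ be its total numbers of walls and vacancies, and put $X=w-Mv$. We show that the probability is also at most $t^{18X}$. The lemma then follows, because $\sum_{\gamma\in\Gamma} u(\gamma)=V+X$ and $\min(\alpha,\alpha')\le\alpha^{0.9}\alpha'^{\,0.1}$.

We may assume $X\ge1$. Let $A\subset\Lambda$ be the set bounded by the walls of $\Gamma'$, so that $|\partial A|=w$. Reversing all spins in $A$ lowers the energy by

$$\Delta H=2\sum_{i\in A,\ i'\notin A}D(i-i')S_iS_{i'},$$

where $S_{i'}$ stands for $\xi_{i'}$ outside $\Lambda$.

*Short distances.* Let $i\in A$ and $i'\notin A$, with $|i-i'|<R$. A lattice path from $i$ to $i'$ inside the rectangle they span crosses $\partial A$ an odd number of times. The rectangle thus contains a wall of $\Gamma'$. If the members of $\Gamma'$ are contours, every defect in the rectangle then belongs to $\Gamma'$. Also, by hypothesis, $i'$ can lie outside $\Lambda$ only if $\xi=s$.

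It follows that $S_iS_{i'}=-s_is_{i'}$, unless $i$ or $i'$ is a vacancy of $\Gamma'$. By Lemma 1, the contribution of $D_<$ to $\Delta H$ is at least $2c_0w-C_1v$, with $C_1$ absolute. We fix an integer $M\ge C_1/c_0$.

*Long distances.* For $j>j_0$ and $i\in A$, set

$$\psi(i)=\sum_{i'\notin A}D_j(i-i')S_{i'},\qquad\omega(i)=R_j^{-3}\,\#\{i'\notin A:\ \mathrm{dist}(i,i')\le2R_j\}.$$

The weights $\omega$ are not random, and $|\psi(i)|\le C\omega(i)\le C/R_j$. For any vector $z$, at most $(|z_1|+|z_2|)w$ sites $i\in A$ have $i+z\notin A$. Hence $\sum_{i\in A}\omega(i)\le Cw$.

Tile the plane with blocks $b$ of side $2^j$, and put $\omega_b=\sum_{i\in b}\omega(i)\le C4^{-j}$ for $b\subset A$. We make two approximations in $\sum_{i\in A}S_i\psi(i)$.

1. We drop the blocks that meet both $A$ and its complement. Each contains a bond of $\partial A$, so they hold at most $4^jw$ sites and contribute at most $C4^jw/R_j=C4^{-j}w$. If $2^j\ge L$, this bound covers all of $A$, and we keep no blocks.
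2. In each block $b\subset A$ we replace $\psi$ by its average, which is at most $C\omega_b/|b|$ in absolute value. The gradient bound on $D_j$ shows that the error at site $i$ is at most $C(2^j/R_j)\omega(i)$.

Altogether,

$$\Big|\sum_{i\in A}S_i\psi(i)\Big|\le C4^{-j}w+CY_j,\qquad Y_j=\sum_{b\subset A}\omega_b|f_b|,\tag{6}$$

with $Y_j=0$ when $2^j\ge L$.

Take $\lambda=c4^j$ so that $\lambda\omega_b\le1$. Then $e^{\lambda\omega_b|f_b|}\le1+2\lambda\omega_b|f_b|$. Integrate out one block at a time, conditioning on all spins outside it. This gives

$$\mu_\Lambda^\xi(e^{\lambda Y_j})\le\prod_{b\subset A}\Big[1+2\lambda\omega_b\sup_{\xi'}\mu_b^{\xi'}(|f_b|)\Big].$$

The factors are independent functions of the disorder, so $\mathbb Ee^{\lambda Y_j}\le\exp(C\lambda\delta_jw)$. By Markov's inequality,

$$\mathbb P\big(Y_j>C\delta_jw+2^{-j}w\big)\le e^{-c2^jw}.\tag{7}$$

*Conclusion.* The union over $j>j_0$ of the events in (7) has probability at most $e^{-c(\ln t)^2w}$. Outside this union, when $\Gamma'$ is present, (6) and $(C_L)$ give

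$$\Delta H\ge(2c_0-C\varepsilon_0-C2^{-j_0})\,w-C_1v\ge c_0X,$$

provided $\varepsilon_0$ and $t$ are small. Reversal of $A$ is one-to-one, so for each $\eta$ the configurations with $\Delta H\ge c_0X$ have probability at most $e^{-c_0X/T}$. Finally,

$$e^{-c_0X/t}+e^{-c(\ln t)^2X}\le t^{18X}$$

for small $t$. ∎

By (2), $\tau_i=-1$ requires $i\in A(\gamma)$ for some contour. Lemma 3 and (3) therefore show that

$$(C_L)\quad\Longrightarrow\quad\mathbb E\,\nu_\Lambda(s_iS_i)\ge1-p-2t^{1.75}\ge1-t^{3/2}.\tag{8}$$

*Proof of Theorem 2.* By Lemma 2, the sum in $(C_L)$ is at most $C(T+p)\ln L+Cj_02^{-j_0}$. This is below $\varepsilon_0$ under the stated hypotheses, so (8) applies. No constant depends on $T$, and we may let $T\to0$ at fixed $\Lambda$. ∎

### B. The uniform magnetization

To reach all lengths we need $\delta_j$ to decay. In this section $\sqrt p\le T$, so $t=T$. Given a length $k\ge10R$, call a contour *large* if its diameter exceeds $k/10$, and *small* otherwise. Large contours are rare under any boundary condition.

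**Lemma 4.** *Assume $(C_L)$ and let $\mathcal N$ be the number of defects in large contours. For any $\xi$,*

$$\mathbb E\,\mu_\Lambda^\xi(\mathcal N)\le C\beta L\ln L+CL^2e^{-k/(10R)} .$$

*Proof.* A large contour has size at least $k/(10R)$. Summing over all families of large contours, and using Lemma 3 and (4), we get

$$\mathbb E\,\nu_\Lambda(e^{\mathcal N})\le\prod_{\gamma\ \rm large}\big(1+e^{|\gamma|}t^{1.8u(\gamma)}\big)\le\exp\big(CL^2e^{-k/(10R)}\big).$$

By (1), $\mu_\Lambda^\xi\le e^{C\beta L\ln L}\nu_\Lambda$. Jensen's inequality gives the claim. ∎

We next need a way to compare two boundary conditions. The following is a form of disagreement percolation [12]. It combines the two-replica representation of Chayes, Machta and Redner [13] with Newman's domination of random-cluster bonds for couplings of either sign [14].

**Lemma 5.** *Fix $\eta$ and a square $Q$. Let $\sigma,\sigma'$ be independent samples of $\mu_Q^\zeta$ and $\mu_Q^{\zeta'}$, and let $U=\{y\in Q:\sigma_y\ne\sigma'_y\}$. Independently of the spins and of each other, open each pair $\{y,z\}\subset Q$ with probability $\min(1,4\beta|D(y-z)|)$, and join each $z\in Q$ to an extra "ghost" site with probability $\min(1,C\beta/\mathrm{dist}(z,Q^c))$. Then*

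$$|\mu_Q^\zeta(S_i)-\mu_Q^{\zeta'}(S_i)|\le2\,\mathrm{Prob}(\text{an open path with all its lattice sites in }U\text{ joins }i\text{ to the ghost}).$$

*Proof.* Condition on $U$ and on the common spins outside it. In the sum of the two energies, the couplings between $U$ and $Q\setminus U$ cancel. The spins $\sigma$ on $U$ thus form an Ising model with dimensionless couplings of size at most $2\beta|D(y-z)|$. The only fields come from $\zeta-\zeta'$, and by (1) they are at most $C\beta/\mathrm{dist}(z,Q^c)$. Regard them as couplings to a fixed ghost spin.

Open each satisfied coupling $J$ with probability $1-e^{-2|J|}\le2|J|$. Given the open bonds, any cluster that avoids the ghost can be reversed without changing the weight [15]. So for $i\in U$, the conditional mean of $\sigma_i$ is at most, in absolute value, the probability that $i$ is joined to the ghost. Given the spins, these bonds are dominated by the independent ones in the statement. The lemma follows from $\sigma_i-\sigma_i'=2\sigma_i\mathbf 1[i\in U]$. ∎

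**Lemma 6.** *Let $\sqrt p\le T$ and $L=2^J\ge T^{-32}$, and assume $(C_L)$. Then $\delta_J\le CL^{-1/64}$.*

*Proof.* Choose $\xi$, as a function of $\eta$, to attain the supremum in $\delta_J$, and let $\sigma$ be a sample of $\mu_\Lambda^\xi$. Set $k=2^{\lfloor J/8\rfloor}$ and $\ell=k^2$. Then $k\ge T^{-4}/2$, which is much larger than $R$.

Tile $\Lambda$ with cells of side $\ell$, and fix a cell $B$ farther than $10\ell$ from $\Lambda^c$. Let $B^+$ be the region within distance $5\ell$ of $B$. Let $\mathcal G_B$ be the event that no large contour of $\sigma$ has a defect in $B^+$.

*Step 1: the local orientation.* Put

$$\epsilon_y=\tau_y\prod_{\gamma\ \rm small}(-1)^{\mathbf 1[y\in A(\gamma)]}.$$

This depends only on the configuration within distance $k$ of $y$. By (2) it equals the corresponding product over large contours, so on $\mathcal G_B$ it is constant in $B^+$. Let $\epsilon$ be its value at a fixed site at distance $3\ell$ from $B$.

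For $i\in B$, let $Q_i$ be the square of side $2k+1$ centered at $i$. The sign $\epsilon$ does not depend on the spins in $Q_i$. Given $\eta$ and the spins outside $Q_i$, the law of $\sigma$ in $Q_i$ is $\mu_{Q_i}^\zeta$ for some $\zeta$, and that of $\epsilon\sigma$ is $\mu_{Q_i}^{\epsilon\zeta}$.

*Step 2: comparison with the AF boundary condition.* Set

$$g_i=\nu_{Q_i}(S_i),\qquad e_i=|\mu_{Q_i}^{\epsilon\zeta}(S_i)-g_i| .$$

We claim that

$$\mathbb Ee_i\le2\,\mathbb P(\mathcal G_B^c)+C\beta k^{-1/2}.\tag{9}$$

Apply Lemma 5 to $\epsilon\sigma$ and to a sample $\sigma'$ of $\nu_{Q_i}$, drawn independently with the same disorder. On $\mathcal G_B$, Eq. (2) shows that every site of $U$ lies in $A(\gamma)$, where $\gamma$ is either a small contour of $\sigma$ or a contour of $\sigma'$. Lemma 3 applies to both kinds. Those of the first kind are far from $\Lambda^c$, and $\sigma'$ has boundary condition $s$.

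Suppose that a self-avoiding open path in $U$ joins $i$ to the ghost. Put $y_1=i$. Given $y_n$, choose a contour $\gamma_n$ as above with $y_n\in A(\gamma_n)$. Let $z_n$ be the last site of the path in $A(\gamma_n)$, and let $y_{n+1}$ be the site that follows it. Stop, at $n=r$, when the ghost follows.

The contours so obtained, labeled by their replica, are distinct. So are the open bonds $\{z_n,y_{n+1}\}$. The probability that a given list of contours is present is at most the geometric mean of the bounds of Lemma 3 for the two replicas, which is $\prod_n t^{0.9u(\gamma_n)}$.

Treating the cases $\mathrm{dist}(z_r,i)\le k/2$ and $\mathrm{dist}(z_r,i)>k/2$ separately, we see that the final bond to the ghost has probability at most

$$C\beta k^{-1/2}(1+|z_r-i|)^{1/2}\le C\beta k^{-1/2}\prod_{n\le r}(1+|z_n-y_n|)^{1/2}\prod_{n<r}(1+|y_{n+1}-z_n|)^{1/2}.$$

We now sum over chains. We have $|A(\gamma)|\le(R|\gamma|)^2$ and $(1+|z_n-y_n|)^{1/2}\le R|\gamma_n|$. By (3), the sum over the replica, $\gamma_n$ and $z_n$, at fixed $y_n$, is at most $2T^{0.85}$. The sum over $y_{n+1}$, at fixed $z_n$, is at most

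$$\sum_{z\ne0}\min(1,8\beta|z|^{-3})(1+|z|)^{1/2}\le CT^{-5/6}.$$

The connection probability on $\mathcal G_B$ is therefore at most

$$C\beta k^{-1/2}\sum_{r\ge1}(2T^{0.85})^r(CT^{-5/6})^{r-1}.$$

Since $0.85>5/6$, the series is bounded by 1 for small $T$. This proves (9).

*Step 3: cancellation between columns.* The variable $g_i$ depends only on the disorder in $Q_i$. A vertical translation preserves its law. A horizontal unit translation turns $s$ into $-s$, and by spin reversal it changes the sign of the mean. As $\ell$ is even, $\bar g=\ell^{-2}\sum_{i\in B}g_i$ has mean zero. Its variance is at most $Ck^2/\ell^2$, so $\mathbb E|\bar g|\le C/k$.

Let $f_B^{(i)}$ be $f_B$ with the terms from $Q_i$ omitted. It differs from $f_B$ by $O(k^{-2})$. Conditioning on $\eta$ and on the spins outside $Q_i$, we obtain

$$\mathbb E[S_if_B]=\mathbb E\big[\epsilon f_B^{(i)}\mu_{Q_i}^{\epsilon\zeta}(S_i)\big]+O(k^{-2})=\mathbb E[\epsilon f_B\,g_i]+O(\mathbb Ee_i+k^{-2}).$$

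The sign $\epsilon$ is the same for all $i\in B$. Averaging over $i$ and using (9), we find

$$\mathbb Ef_B^2\le\mathbb E|\bar g|+C\,\mathbb P(\mathcal G_B^c)+C\beta k^{-1/2}\le C\,\mathbb P(\mathcal G_B^c)+CL^{-1/32}.\tag{10}$$

The last step uses $\beta\le L^{1/32}$ and $k\ge L^{1/8}/2$.

*Step 4: summation over cells.* Each defect lies in a bounded number of regions $B^+$. By Lemma 4, and since $R\le16(\ln L)^8$,

$$\frac{\ell^2}{L^2}\sum_B\mathbb P(\mathcal G_B^c)\le C\ell^2\Big(\frac{\beta\ln L}L+e^{-k/(10R)}\Big)\le CL^{-1/4}.$$

The cells near $\Lambda^c$, which we have omitted, are a fraction at most $C\ell/L$ of all cells. The Cauchy–Schwarz inequality and (10) now give

$$\delta_J=\mathbb E|f_\Lambda|\le CL^{-1/64}+C\ell/L\le CL^{-1/64}.\qquad∎$$

### C. The thermodynamic limit

*Proof of Theorem 1.* We prove $(C_{2^J})$ by induction on $J$. It is empty for $J\le j_0+1$.

Assume it for all exponents up to $J$. The sum in $(C_{2^{J+1}})$ runs over $j_0<j\le J$. We bound the terms with $2^j<T^{-32}$ by Lemma 2, and the others by Lemma 6, whose hypothesis $(C_{2^j})$ is available. Since $p\le T^2$,

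$$\sum_{j_0<j\le J}\delta_j\le CT\ln(1/T)+Cj_02^{-j_0}+CT^{1/2}.$$

The right side does not depend on $J$ and tends to zero with $T$. It is below $\varepsilon_0$ for $T\le T_1$, if $T_1$ is small enough. Thus $(C_L)$ holds for every $L$. Lemma 6 gives (iii), and (8) gives the first statement of (i).

By Jensen's inequality, a staggered field $h>0$ lowers the free energy per site, with boundary condition $s$, by at least $h\,\nu_\Lambda(m)$. For $h<0$ we use the boundary condition $-s$. Averaging over the disorder and letting $L\to\infty$ gives the bound on $\varphi$.

For (ii), let the squares $\Lambda$ increase to $\mathbb Z^2$. Fatou's lemma gives

$$\mathbb E\liminf_\Lambda\nu_\Lambda(1-S_0)\le T^{3/2}<1 .$$

With positive probability, therefore, some subsequential limit of $\nu_\Lambda$ has $\langle S_0\rangle>0$. Because $D$ is absolutely summable, this limit is a Gibbs state for the disorder $\eta$. Its image under spin reversal is a different Gibbs state. Nonuniqueness is a translation-invariant event of an independent field, so it has probability one. ∎

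## IV. Conclusions

We have proved that the site-diluted PAD model on the square lattice, with its full dipolar interaction, is antiferromagnetically ordered in the thermodynamic limit throughout the region $\sqrt{1-x}\le T\le T_1$. The existence of the AF phase reported in Ref. [1] is thereby established for an interval of concentrations below 1. The logarithmically divergent interaction of defects across domain walls does not destroy this phase at any length. We have also proved that there is no ferromagnetic moment in this region. In Ref. [1], its absence was the numerical observation used to justify neglecting distant periodic images.

The result has three limitations.

1. The constant $T_1$ is small and we have not evaluated it, so the proof does not reach the numerical threshold $x_c\simeq0.79$.
2. We prove nothing about the spin-glass behavior below that threshold.
3. For $T<\sqrt{1-x}$ we obtain order only up to the exponentially large lengths of Theorem 2. By (8), order at all lengths would follow there from the single estimate $\sum_{j>j_0}\delta_j\le\varepsilon_0$. What remains in that range is thus to exclude a very weak ferromagnetic moment.
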